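\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\spr}{sp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\begin{document}
\title[The exact threshold for the fall-off of eigenfunctions]{The exact threshold for L\'evy intensity-driven fall-off of eigenfunctions of non-local Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators built from a symmetric L\'evy process with L\'evy density $\nu$ and a Kato-class potential vanishing at infinity. We find a number $\eta_*\in[0,\infty]$, depending only on the process, such that a ground state with eigenvalue $\lambda_0<0$ is comparable to $\nu$ at infinity if and only if $|\lambda_0|>\eta_*$. Above this threshold all eigenfunctions are dominated by $\nu$. We need no radial profile and no bounds on heat kernels or Green functions. The threshold is finite exactly for jump-paring densities. It is zero exactly when, in addition, $\nu$ is sub-exponential and a spectral radius attached to the large jumps vanishes. We prove that the last condition is automatic for monotone profiles lying between two powers, and that it can fail for completely monotone ones. Thus the phase transition known for exponential densities also occurs for sub-exponential densities. For log-convex profiles we compute $\eta_*$ explicitly.
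\end{abstract}

\maketitle

\section{Introduction}
A non-local Schr\"odinger operator is an operator
$$H=H_0+V$$
on $L^2(\R^d)$ in which $-H_0$ generates a symmetric L\'evy process with jumps and $V$ acts by multiplication. When $V$ vanishes at infinity, one wants to know how well an eigenfunction $\varphi$ with eigenvalue $\lambda<0$ is localized. For $H_0=-\Delta$ the ground state falls off at the exponential rate $\sqrt{|\lambda|}$. Jumps offer another possibility: the ground state may be comparable to the density $\nu$ of the L\'evy measure, with $\lambda$ entering only the constants. In this paper we determine exactly when that happens.

Carmona, Masters and Simon \cite{CMS} found the second behaviour for the fractional Laplacian, and a rate depending on $\lambda$ for $\sqrt{-\Delta+m^2}-m$ when $|\lambda|<m$. Kaleta and L\H orinczi \cite{KL} treated the class of jump-paring processes, which they had introduced in \cite{KL15}. Here $\nu(x)\asymp g(|x|)$ for a non-increasing profile $g$, the function
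$$K(s)=\sup_{|x|\geq s}\frac1{\nu(x)}\int_{|y|>s,\ |x-y|>s}\nu(x-y)\nu(y)\,dy$$
is finite at $s=1$, and bounds on transition densities and Green functions are assumed. They showed that positive eigenfunctions are bounded below by a multiple of $\nu$. They proved $|\varphi|\leq C\nu$ at infinity when $|\lambda|$ exceeds a non-sharp constant \cite[Th.~4.2]{KL}, and for all $\lambda<0$ under further conditions which force $K(s)\to0$ \cite[Th.~4.3]{KL}.

The strongest results we know of are due to Kaleta, Schilling and Sztonyk \cite{KSS}. They consider pure jump processes with a monotone profile, a lower scaling condition on the characteristic exponent, and again $K(s)\to0$. If $\log g(r)/r\to0$, they obtain $|\varphi|\leq C\nu$ for all $\lambda<0$. For radial densities equal to $e^{-\kappa|x|}$ times a regular sub-exponential factor, they obtain this bound when $|\lambda|$ exceeds an explicit exponential moment $\omega_*$, and they find the exponential rate of the ground state otherwise \cite[Cor.~2.1--2.2]{KSS}. That rate does not decide comparability at $|\lambda|=\omega_*$. Their potentials are non-positive, but may be more singular than the Kato-class potentials used in \cite{KL} and here. A related transition for lattice models is known as saturation \cite{AIOV}.

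These results suggest that $K(s)\to0$ is a technical condition, and that the threshold is $\omega_*$ for every jump-paring process. In particular it should be zero for sub-exponential densities; compare \cite[Sect.~1 and Rem.~4.4]{KL}. We show that this is false and we find the correct statement. Apart from having infinite mass, $\nu$ is only assumed to be positive and to vary by a bounded factor over unit distances outside the unit ball. Our results are as follows.
\begin{enumerate}
\item There is $\eta_*\in[0,\infty]$, independent of $V$, such that $|\varphi|\leq C\nu$ at infinity if $|\lambda|>\eta_*$, and such that this bound fails for the ground state if $|\lambda|\leq\eta_*$ (Theorem \ref{thm:main}). The threshold is finite if and only if $\nu$ is jump-paring.
\item For every jump-paring density,
$$\omega_*\vee\rho\leq\eta_*\leq\omega_*+\rho,$$
where $\rho$ is the growth rate in $n$ of the $n$-jump analogues of $K(\infty)$ (Theorem \ref{thm:bounds}). This gives a necessary and sufficient condition for the conclusion of \cite[Th.~4.3]{KL} (Corollary \ref{cor:all}).
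\item A monotone jump-paring profile with $cr^{-d-\delta}\leq g(r)\leq Cr^{-d-\alpha}$, $0<\alpha\leq\delta$, always has $\eta_*=0$ (Theorem \ref{thm:power}), even though $K(s)$ need not tend to zero.
\item For log-convex jump-paring profiles, $\eta_*$ is given by an explicit formula (Theorem \ref{thm:convex}).
\item There are sub-exponential, completely monotone, jump-paring profiles with $\eta_*>0$. They can be placed below any given sub-exponential function, or above $(1+r)^{-d-\varepsilon}$ (Theorem \ref{thm:counter}). So neither power bound in (3) can be dropped.
\end{enumerate}
We do not determine the fall-off below the threshold. When $\omega_*$ and $\rho$ are both positive and the profile is not log-convex, we have no formula for $\eta_*$ simpler than its definition \eqref{eq:eta}.

The heuristic picture is this. A path started at a distant point $x$ has to reach the potential well before a clock of rate $|\lambda|$ rings. One jump does so with probability of order $\nu(x)$. Strategies lasting a time $t$ can gain a factor $e^{\eta_*t}$ on this, at the price $e^{-|\lambda|t}$. The number $\omega_*$ measures the gain from a drift made of bounded jumps, and $\rho$ the gain from long chains of large jumps. A sub-exponential density may imitate an exponential one on longer and longer ranges, and then $\rho$ can be positive.

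Our method is to regard the free semigroup as acting on functions dominated by $\nu$. The reduction of eigenfunction bounds to hitting times is taken from \cite{CMS,KL}. The splitting into small and large jumps is standard. Ratios of convolution powers to the original law are a familiar tool for O-subexponential distributions \cite{SW,WY}, and weighted supremum norms are used to prove Kesten-type bounds in \cite{FT}. The estimate of the small jumps in Theorem \ref{thm:bounds} is a version of the Gelfand--Raikov--Shilov argument, see \cite{Gr}.

Section 2 introduces the processes, the threshold and the Feynman--Kac semigroup. Section 3 contains the estimates of the threshold. Section 4 contains the results on eigenfunctions and the examples.

\section{L\'evy processes and non-local Schr\"odinger operators}

\subsection{The class of L\'evy processes}
Let $X=(X_t)_{t\geq0}$ be a symmetric L\'evy process in $\R^d$, $d\geq1$, with generator $L=-H_0$ and characteristic exponent
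$$\psi(\xi)=A\xi\cdot\xi+\int(1-\cos\xi\cdot y)\,\nu(y)\,dy,$$
where $A$ is non-negative definite. The following is assumed throughout.
\begin{itemize}
\item[\textbf{(B)}] $\int\nu(y)dy=\infty$, and there is an even Borel function $w:\R^d\to(0,\infty)$ such that $\nu\asymp w$ on $\{|x|\geq1\}$ and $w(x)\leq C_0w(y)$ whenever $|x-y|\leq1$.
\end{itemize}
Then $w$ is integrable and bounded, it is bounded away from zero on compact sets, and
\begin{equation}\label{eq:loc}
C_0^{-1-|y|}w(x)\leq w(x-y)\leq C_0^{1+|y|}w(x).
\end{equation}
We say that $\nu$ has \emph{profile} $g$ if (B) holds with $w(x)=g(|x|\vee1)$ and $g$ is non-increasing. This is so under (A1.1)--(A1.2) of \cite{KL}.

\begin{definition}
The density $\nu$ is \emph{jump-paring} if $w*w\leq Cw$ on $\R^d$.
\end{definition}

For densities with a profile this is (A1.3) of \cite{KL}, by \eqref{eq:loc}. If $\nu$ is jump-paring, then restricting the integral $w*w(x+y)$ to $B(x,1)$ gives
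\begin{equation}\label{eq:super}
w(x)w(y)\leq C_1w(x+y),\qquad x,y\in\R^d.
\end{equation}

Unnumbered constants $c,C>0$ may change from line to line and never depend on the space variables. We identify densities with measures and write $|\mu|$ for total mass. Let $p_t$ be the law of $X_t$ under $\pr=\pr^0$, let $P_tf=p_t*f$, and let $G^\eta=\int_0^\infty e^{-\eta t}P_t\,dt$. For $s\geq1$ put $\nu_s=\nu\1_{\{|x|>s\}}$. Let $Y^s$ be $X$ with its jumps of size larger than $s$ removed, and let $q_t^s$ be the law of $Y^s_t$. Then
\begin{equation}\label{eq:split}
p_t=e^{-t|\nu_s|}\,q_t^s*\sum_{n\geq0}\frac{t^n}{n!}\nu_s^{*n}.
\end{equation}
For all $\xi\in\R^d$ we have $\ex e^{\xi\cdot Y_t^s}=e^{t\omega^s(\xi)}$, where
$$\omega^s(\xi)=A\xi\cdot\xi+\int_{|y|\leq s}(\cosh\xi\cdot y-1)\,\nu(y)\,dy .$$
Likewise $\ex e^{\xi\cdot X_t}=e^{t\omega(\xi)}$ with $\omega=\sup_s\omega^s\in[0,\infty]$, see \cite[Th.~25.17]{Sato}.

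We also use the Ikeda--Watanabe formula \cite{IW}, which is a case of the compensation formula for the jumps. If $\tau$ is the exit time from an open set $U$, $\eta>0$, and $f\geq0$ is supported at a positive distance from $U$, then
\begin{equation}\label{eq:IW}
\ex^x\big[e^{-\eta\tau}f(X_\tau);\tau<\infty\big]=\ex^x\int_0^\tau e^{-\eta t}(\nu*f)(X_t)\,dt,\qquad x\in U.
\end{equation}

\subsection{The threshold and its parameters}
For a finite positive measure $\mu$ put
$$\|\mu\|=\sup_{x\in\R^d}\frac{\mu*w(x)}{w(x)}.$$
This quantity is monotone, subadditive and submultiplicative under convolution. Integration over $x$ shows that $\|\mu\|\geq|\mu|$. When $\|\mu\|<\infty$ we write $\spr(\mu)=\lim_n\|\mu^{*n}\|^{1/n}=\inf_n\|\mu^{*n}\|^{1/n}$.

\begin{definition}
The \emph{threshold} of $X$ is
\begin{equation}\label{eq:eta}
\eta_*=\lim_{t\to\infty}\frac1t\log\|p_t\|\in[0,\infty].
\end{equation}
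\end{definition}
Clearly $\eta_*$ does not depend on the choice of $w$ in (B).

\begin{lemma}\label{lem:basic}
The limit \eqref{eq:eta} exists, and it is finite if and only if $\nu$ is jump-paring. Moreover:
\begin{enumerate}
\item If $\eta>\eta_*$, then $G^\eta w\asymp w$. If $\eta>0$ and $G^\eta w\leq Cw$, then $\eta_*\leq\eta$.
\item If $\gamma\geq0$ and $\limsup_{|x|\to\infty}P_tw(x)/w(x)<e^{\gamma t}$ for some $t>0$, then $\eta_*\leq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:loc}, $\nu$ is jump-paring if and only if $\|\nu_1\|<\infty$. Also by \eqref{eq:loc},
\begin{equation}\label{eq:q1}
\|q^1_t\|\leq C_0\,\ex\, C_0^{|Y_t^1|}\leq Ce^{Ct},\qquad q_t^1*w\geq c(t)w .
\end{equation}
If $\|\nu_1\|=\infty$, the term $n=1$ in \eqref{eq:split} gives $\|p_t\|=\infty$ for all $t>0$. Otherwise $\|p_t\|\leq Ce^{Ct}$. Then $\log\|p_t\|$ is non-negative, subadditive and locally bounded, so the limit exists and is finite.

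(1) By \eqref{eq:loc} we have $P_tw\geq cw$ for $t\leq1$, so $G^\eta w\geq cw$ for every $\eta>0$. The upper bound for $\eta>\eta_*$ follows from \eqref{eq:eta}. If $u=G^\eta w\asymp w$, then $P_tu\leq e^{\eta t}u$ gives $\|p_t\|\leq Ce^{\eta t}$.

(2) We use the truncation of \cite[Prop.~2.4]{FT}. Choose $\varepsilon>0$ so small that $P_tw\leq e^{\gamma t}w$ on $\{w\leq\varepsilon\}$. Then $u=w\wedge\varepsilon$ satisfies $u\asymp w$ and $P_tu\leq e^{\gamma t}u$ everywhere. Hence $\|p_{nt}\|\leq Ce^{\gamma nt}$ for all $n$.
\end{proof}

Suppose that $\nu$ is jump-paring. The threshold will be estimated through
\begin{gather*}
\omega_*=\sup_{\xi\in D}\omega(\xi),\qquad\text{where}\quad D=\Big\{\xi:\int e^{\xi\cdot y}w(y)\,dy<\infty\Big\}=\{\omega<\infty\},\\
\rho=\lim_{n\to\infty}J_n^{1/n},\qquad\text{where}\quad J_n=\lim_{s\to\infty}\ \sup_{x\in\R^d}\frac{\nu_s^{*n}(x)}{w(x)} .
\end{gather*}
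For densities with a profile, $J_2=0$ is equivalent to the condition $K(s)\to0$ of \cite{KL,KSS}, since $\nu_s*\nu_s\leq Cg(s)|\nu_s|$ takes care of $|x|<s$.

\begin{lemma}\label{lem:rho}
Let $\nu$ be jump-paring. The limit defining $\rho$ exists, and $\rho=\lim_{s\to\infty}\spr(\nu_s)$. If $J_n=0$ for some $n$, then $\rho=0$.
\end{lemma}

\begin{proof}
The numbers $\|\nu_s^{*n}\|$ decrease in $s$, and their limits $a_n$ form a submultiplicative sequence. Thus
$$\lim_na_n^{1/n}=\inf_n\inf_s\|\nu_s^{*n}\|^{1/n}=\lim_{s\to\infty}\spr(\nu_s).$$
From $\nu_s\leq Cw$ we get $J_{n+1}\leq Ca_n$, and from $w*w\leq Cw$ we get $a_n\leq CJ_n$. The constants do not depend on $n$, and all claims follow.
\end{proof}

\subsection{Feynman--Kac semigroup and eigenfunctions}
A Borel function $W$ belongs to the Kato class of $X$ if $\sup_x\ex^x\int_0^t|W(X_s)|ds\to0$ as $t\downarrow0$. As in \cite{KL}, by a \emph{potential} we mean a function $V$ such that $V_-$, and $V_+\1_F$ for every compact $F$, belong to this class. It is \emph{decaying} if $V(x)\to0$ as $|x|\to\infty$. The operator $H$ is the self-adjoint operator determined by
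$$e^{-tH}f(x)=T_tf(x)=\ex^x\Big[e^{-\int_0^tV(X_s)ds}f(X_t)\Big].$$
Khasminskii's lemma gives $\sup_x\ex^x\exp(2\int_0^tV_-(X_s)ds)<\infty$. The laws $p_t$ are absolutely continuous \cite[Th.~27.7]{Sato}, so $P_t$ maps $L^\infty$ into $C_{\rm b}$. So does $T_t$, because $P_sT_{t-s}f\to T_tf$ locally uniformly as $s\downarrow0$; see \cite[Sect.~3.2]{CZ} for these standard arguments.

An \emph{eigenfunction} is a non-zero $\varphi\in L^2$ with $H\varphi=\lambda\varphi$. It is a \emph{ground state} if $\lambda$ is the bottom of the spectrum. Ground states are taken non-negative, as is possible because $T_t$ preserves positivity. The next lemma removes the need for bounded transition densities.

\begin{lemma}\label{lem:bdd}
Every eigenfunction $\varphi$ has a bounded continuous version. For this version
$$M_t=e^{-\int_0^t(V(X_s)-\lambda)ds}\varphi(X_t)$$
is a right-continuous martingale under every $\pr^x$.
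\end{lemma}

\begin{proof}
Let $\sigma=(\nu\wedge n)\1_{\{|x|>1/n\}}$, so that $|\sigma|\to\infty$ as $n\to\infty$. Write $X$ as the sum of a compound Poisson process with L\'evy density $\sigma$ and an independent L\'evy process. Let $E$ be the event that the former does not jump during $[0,1]$. Split $T_1=S+U$ according to whether $E$ occurs or not. By the Cauchy--Schwarz inequality,
$$|Sf(x)|^2\leq C\,\ex^x[|f(X_1)|^2;E],\qquad |Uf(x)|^2\leq C\,\ex^x[|f(X_1)|^2;E^c],$$
with $C$ independent of $n$. Hence the norms of $S$ on $L^2$ and on $L^\infty$ are at most $(Ce^{-|\sigma|})^{1/2}$. On $E^c$ the law of $X_1$ has a density bounded by $\|\sigma\|_\infty$, so $U$ maps $L^2$ into $L^\infty$.

Choose $n$ so that both norms of $e^\lambda S$ are less than $1$. From $\varphi=e^\lambda S\varphi+e^\lambda U\varphi$ we obtain $\varphi=\sum_{k\geq0}(e^\lambda S)^ke^\lambda U\varphi\in L^\infty$. Then $\varphi=e^{\lambda t}T_t\varphi$ has a continuous version, for which this identity holds everywhere. The Markov property gives the last claim.
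\end{proof}

\section{Estimates of the threshold}
In this section $\nu$ is jump-paring.

\subsection{General bounds}

\begin{lemma}\label{lem:exp}
There is a compact set $D_0\subset D$ with the following property. For every $\varepsilon>0$ there are a finite set $\Xi\subset D_0$ and a constant $C$ such that
$$\frac1{w(y)}\leq Ce^{\varepsilon|y|}\max_{\xi\in\Xi}e^{\xi\cdot y},\qquad y\in\R^d.$$
In particular, $\omega_*=0$ if and only if $\log\nu(x)/|x|\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:super} the function $v=\log(C_1/w)$ is subadditive. It is also even and locally bounded. Hence $\bar v(y)=\lim_{t\to\infty}v(ty)/t$ exists, is a seminorm, and satisfies $\bar v\leq v$. By \eqref{eq:loc} the convergence is uniform on the unit sphere, so $v(y)\leq\bar v(y)+\varepsilon|y|/2+C$. The seminorm $\bar v$ is the support function of the compact convex set $D_0=\{\xi:\xi\cdot y\leq\bar v(y)\text{ for all }y\}$. The inequality follows if we take for $\Xi$ an $\varepsilon/2$-net of $D_0$.

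Let $\xi\in D_0$ and $W(y)=e^{\xi\cdot y}w(y)$. Then $W\leq C_1$ and $W*W\leq CW$, so $W^{*n}\leq C^{n-1}C_1$. Therefore
$$\Big(\int_{B(0,R)}W\Big)^n\leq\int_{B(0,nR)}W^{*n}\leq C^{n-1}C_1|B(0,nR)|.$$
Taking $n$-th roots and letting $n\to\infty$ and then $R\to\infty$, we get $\int W\leq C$. Thus $D_0\subset D$.

Since $\omega(\xi)>0$ for $\xi\neq0$, we have $\omega_*=0$ if and only if $D=\{0\}$. In that case $\bar v=0$, which means $\log\nu(x)/|x|\to0$. Conversely, a density with this property has no exponential moments.
\end{proof}

\begin{theorem}\label{thm:bounds}
We have $\omega_*\vee\rho\leq\eta_*\leq\omega_*+\rho$. In particular, $\eta_*=\rho$ if $\log\nu(x)/|x|\to0$, and $\eta_*=\omega_*$ if $J_n=0$ for some $n$.
\end{theorem}

\begin{proof}
For $\xi\in D$, integrate $p_t*w\leq\|p_t\|w$ against $e^{\xi\cdot x}$. This gives $e^{t\omega(\xi)}\leq\|p_t\|$, so $\omega_*\leq\eta_*$.

Fix $s\geq1$. By Chebyshev's inequality and \eqref{eq:loc}, $q_t^s*w\geq\frac12C_0^{-1-t^{2/3}}w$ for large $t$. So \eqref{eq:split} gives, for every $n$,
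$$\|p_t\|\geq\tfrac12C_0^{-1-t^{2/3}}e^{-t|\nu_s|}\,\frac{(t\spr(\nu_s))^n}{n!}.$$
With $n=\lfloor t\spr(\nu_s)\rfloor$ and Stirling's formula we obtain $\eta_*\geq\spr(\nu_s)-|\nu_s|$. Letting $s\to\infty$ gives $\eta_*\geq\rho$.

For the upper bound, \eqref{eq:super} and Lemma \ref{lem:exp} give
$$\|q_t^s\|\leq C_1\ex\frac1{w(Y_t^s)}\leq C\sum_{\xi\in\Xi}\ \sum_{\zeta\in\{-\varepsilon,\varepsilon\}^d}e^{t\omega^s(\xi+\zeta)} .$$
The function $\omega^s$ is continuous, $D_0$ is compact and $\varepsilon$ is arbitrary. Hence
$$\limsup_{t\to\infty}t^{-1}\log\|q_t^s\|\leq\max_{D_0}\omega^s\leq\omega_*.$$
Also $\sum_nt^n\|\nu_s^{*n}\|/n!\leq C(\varepsilon)e^{t(\spr(\nu_s)+\varepsilon)}$. By \eqref{eq:split}, $\eta_*\leq\omega_*+\spr(\nu_s)$, and we let $s\to\infty$.
\end{proof}

\subsection{Profiles between two powers}
A monotone profile may have abrupt drops, and these can keep $J_2$ positive (Example \ref{ex:cliff}). The next lemma says that a convolution of many balls has no such drops, up to a small error. Write $b_R=\1_{B(0,R)}$.

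\begin{lemma}\label{lem:balls}
Let $k\geq2$ and $0<2a\leq u\leq\min_{i\leq k}R_i$. Write $b_{R_1}*\dots*b_{R_k}(x)=F(|x|)$. Then $F$ is non-increasing and
$$F((r-a)_+)\leq2^{d(k-1)}F(r)+(2a/u)^{k-1}F((r-2u)_+),\qquad r\geq0.$$
\end{lemma}

\begin{proof}
Put $T=\sum R_i$ and $p=d(k-1)$. The convolution at $x$ is the volume of the $p$-dimensional section $\{\sum y_i=x\}$ of the convex body $\prod B(0,R_i)$, in the coordinates $y_1,\dots,y_{k-1}$. By the Brunn--Minkowski inequality, $F(|x|)^{1/p}$ is concave on the ball of radius $T$, outside which it vanishes. In particular $F$ is non-increasing.

If $r\leq T-a$, then $T-(r-a)_+\leq2(T-r)$, and concavity gives $F((r-a)_+)\leq2^pF(r)$. If $r>T+a$, the left-hand side is zero.

Let $T-a<r\leq T+a$. In the section over $(T-2a)e_1$ write $y_i=(R_i-t_i,y_i')$. The constraints are
$$|y_i'|^2<t_i(2R_i-t_i),\qquad\sum t_i=2a,\qquad\sum y_i'=0.$$
Multiply all $t_i$ by $u/(2a)\geq1$. The new values are at most $u\leq R_i$, and $t(2R_i-t)$ increases on $[0,R_i]$. So this maps the section into the one over $(T-u)e_1$, with Jacobian $(u/2a)^{k-1}$. Hence
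\[
F(r-a)\leq F(T-2a)\leq(2a/u)^{k-1}F(T-u)\leq(2a/u)^{k-1}F((r-2u)_+).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:power}
Let $\nu$ be jump-paring with a profile $g$ such that $cr^{-d-\delta}\leq g(r)\leq Cr^{-d-\alpha}$ for $r\geq1$, where $0<\alpha\leq\delta$. Then $J_n=0$ for some $n$, and $\eta_*=0$.
\end{theorem}

\begin{proof}
Fix integers $k<n$ with $(k-1)/2>d+\delta$ and $\alpha(n-k)/2>d+\delta$. By \eqref{eq:super},
\begin{equation}\label{eq:poly}
w(x-y)\leq C(1+|y|)^{d+\delta}w(x).
\end{equation}
We may take $g$ right-continuous. With $\pi=-dg$ on $(1,\infty)$ we have $w=\int b_R\,\pi(dR)$. The function $\mu_s(x)=\int_{(s,\infty)}b_R(x)\pi(dR)=g(|x|\vee s)$ satisfies $\nu_s\leq C\mu_s$ and $|\mu_s|\leq Cs^{-\alpha}$. Hence
$$\nu_s^{*n}\leq C\int_{R_1\geq\dots\geq R_n>s}b_{R_1}*\dots*b_{R_n}\ \pi(dR_1)\cdots\pi(dR_n).$$
Let $s\geq8$. We divide the domain according to the power $u>s/2$ of $2$ for which $u\leq R_k<2u$, and according to whether $R_n\geq\sqrt u$. Put $f=b_{R_1}*\dots*b_{R_k}$. Its integral over all $R_1,\dots,R_k$ is $w^{*k}\leq Cw$.

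Suppose $R_n\geq\sqrt u$. The last $n-k$ factors integrate to a function supported in $B(0,2nu)$, of mass at most $Cu^{-\alpha(n-k)/2}$. By \eqref{eq:poly}, the total contribution of this case is at most
$$Cw\sum_{u>s/2}u^{d+\delta-\alpha(n-k)/2}.$$

Suppose $R_n<\sqrt u$. Lemma \ref{lem:balls} with $a=\sqrt u$ gives
$$f*b_{R_n}(x)\leq C|b_{R_n}|\big(f(x)+u^{-(k-1)/2}f(x-z)\big),$$
where $z$ depends only on $x$ and $u$, and $|z|\leq2u$. Integrate over $R_1,\dots,R_k$ and $R_n$, and sum over $u$. In the first term the ranges of $R_k$ are disjoint, and in the second we use \eqref{eq:poly}. The result is at most
$$C|\mu_s|\Big(1+\sum_uu^{d+\delta-(k-1)/2}\Big)w\leq C|\mu_s|w.$$
Each of the remaining $n-k-1$ factors integrates to at most $w$, so it only changes the constant.

Both bounds are $o(1)w$ as $s\to\infty$. Thus $J_n=0$. Since $\omega_*=0$, Theorem \ref{thm:bounds} gives $\eta_*=0$.
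\end{proof}

\subsection{Log-convex profiles}
Log-convex profiles include all completely monotone ones. The formula below tilts the jumps by the local slope of $\log g$. It is reminiscent of Pitman's criterion for subexponential distributions \cite{Pit}.

\begin{theorem}\label{thm:convex}
Let $\nu$ be jump-paring with a profile $g$ which is log-convex on $[1,\infty)$. Let $h$ be the right derivative of $-\log g$. Then
$$\eta_*=\lim_{N\to\infty}\ \limsup_{r\to\infty}\ \max_{|\xi|=h(r)}\Big(A\xi\cdot\xi+\int_{|y|\leq r/N}(\cosh\xi\cdot y-1)\,\nu(y)\,dy\Big).$$
\end{theorem}

\begin{proof}
Put $\Lambda_N=\limsup_{r\to\infty}\max_{|\xi|=h(r)}\omega^{r/N}(\xi)$. These numbers decrease to a limit $\Lambda\geq0$. The function $h$ decreases to some $\kappa\geq0$. We write $x=r\theta$ with $|\theta|=1$ and $r$ large.

\smallskip\noindent\emph{Step 1: $\eta_*\geq\Lambda$.}
Let $\xi=h(r)\theta$ and $y_\perp=y-(\theta\cdot y)\theta$. For $|y|\leq r/2$ we have $|x-y|\leq r-\theta\cdot y+|y_\perp|^2/r$. As $\log g$ lies above its tangent at $r$,
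\begin{equation}\label{eq:tangent}
w(x-y)\geq w(x)\exp\big(\xi\cdot y-h(r)|y_\perp|^2/r\big),\qquad|y|\leq r/2.
\end{equation}
Integration by parts on the unit sphere gives $\int a(1-u_1^2)e^{au_1}du=(d-1)\int u_1e^{au_1}du$. Since $w$ is radial, it follows that
\begin{equation}\label{eq:perp}
\int_{1<|y|\leq\ell}h(r)|y_\perp|^2e^{\xi\cdot y}w(y)\,dy\leq(d-1)\ell\int_{1<|y|\leq\ell}e^{\xi\cdot y}w(y)\,dy.
\end{equation}
By \eqref{eq:tangent}, \eqref{eq:perp} and Jensen's inequality,
\begin{equation}\label{eq:mass}
\int_{1<|y|\leq r/2}e^{\xi\cdot y}w(y)\,dy\leq e^{(d-1)/2}\,\frac{w*w(x)}{w(x)}\leq C.
\end{equation}

Fix $t>0$ and $N\geq2$, and let $\ell=r/N$. Let $Y$ have the tilted law $e^{\xi\cdot y-t\omega^\ell(\xi)}q_t^\ell(dy)$. By \eqref{eq:split} and \eqref{eq:tangent},
$$\|p_t\|\geq e^{-t|\nu_\ell|+t\omega^\ell(\xi)}\,\ex\big[e^{-h(r)|Y_\perp|^2/r};|Y|\leq r/2\big]
\geq e^{-t|\nu_\ell|+t\omega^\ell(\xi)}\Big(1-\ex\frac{\sqrt{h(r)}\,|Y_\perp|}{\sqrt r}-\ex\frac{2|Y|}r\Big).$$
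Write $Y=Y'+Y''$, where $Y'$ has the tilted law of $Y_t^1$ and $Y''$ is compound Poisson with intensity $te^{\xi\cdot y}\nu(y)\1_{\{1<|y|\leq\ell\}}$. Since $|\xi|$ stays bounded, so does $\ex|Y'|$. By \eqref{eq:perp}, \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\ex|Y''|\leq Ct\ell$ and $\sqrt{h(r)}\,\ex|Y''_\perp|\leq Ct\sqrt\ell$. The last bracket is therefore at least $1-Ct/\sqrt N-o(1)$ as $r\to\infty$, uniformly in $\theta$. Letting $r\to\infty$ and then $N\to\infty$ gives $\|p_t\|\geq e^{t\Lambda}$. Thus $\Lambda\leq\eta_*<\infty$.

\smallskip\noindent\emph{Step 2: the truncated process.}
We claim that, with $C$ independent of $t>0$ and $N\geq2$,
\begin{equation}\label{eq:trunc}
\limsup_{|x|\to\infty}\ \sup_{1\leq\ell\leq|x|/N}\frac{q_t^\ell*w(x)}{w(x)}\leq e^{t\Lambda_{N/2}}+Ce^{Ct}2^{-N/4}.
\end{equation}
Let $a=h(r/2)$. For $|y|\leq r/2$, monotonicity of $g$ and $h$ gives
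$$\frac{w(x-y)}{w(x)}\leq\frac{g(r-\theta\cdot y)}{g(r)}\leq e^{a\theta\cdot y}\vee e^{\kappa\theta\cdot y}\leq e^{a\theta\cdot y}+\big(1\wedge(a-\kappa)|y|\big).$$
The $q_t^\ell$-integral of the first term is at most $\exp(t\omega^{r/N}(a\theta))$. That of the second tends to zero uniformly in $\ell$, because $a\to\kappa$ and the family $(q_t^\ell)_{\ell\geq1}$ is tight.

If $|Y_t^\ell|>r/2$, then either $|Y_t^1|>r/4$, or more than $N/4$ jumps of size larger than $1$ have occurred. The first event contributes $o(w(x))$, by \eqref{eq:loc} and because $Y^1_t$ has all exponential moments. By \eqref{eq:q1}, the second contributes at most
$$\|q_t^1\|\sum_{k>N/4}\frac{(t\|\nu_1\|)^k}{k!}\,w(x)\leq Ce^{Ct}2^{-N/4}w(x).$$
This proves \eqref{eq:trunc}.

\smallskip\noindent\emph{Step 3: capped weights.}
Fix $\gamma>\Lambda$. By \eqref{eq:trunc} with $t=1$, there are an integer $N$ with $\Lambda_{N/2}<\gamma$ and a number $\ell_*\geq2$ such that $q_1^\ell*w(x)\leq e^\gamma w(x)$ for $\ell\geq\ell_*$ and $|x|\geq N\ell$. From now on constants may depend on $N$. The function $w_\ell=w\wedge g(N\ell)$ satisfies $q_1^\ell*w_\ell\leq e^\gamma w_\ell$ everywhere. Thus
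\begin{equation}\label{eq:cap}
q_t^\ell*w_\ell\leq e^{\gamma t}w_\ell\leq e^{\gamma t}w,\qquad\ell\geq\ell_*,\quad t=1,2,\dots
\end{equation}
Let $\sigma_\ell=\nu\1_{\{\ell/2<|y|\leq\ell\}}$ and $n=2N+1$. Then
\begin{equation}\label{eq:shell}
\sigma_\ell^{*n}*w\leq Cw_\ell,\qquad\ell\geq\ell_*.
\end{equation}
Indeed, the left-hand side is at most $Cw$ by the jump-paring property. It is also at most $C\|\sigma_\ell\|_\infty|\sigma_\ell|^{n-1}\leq Cg(\ell/2)^n\ell^{d(n-1)}$. Since $w\geq g(\ell/2)b_{\ell/2}$ and $2N<n$,
$$g(N\ell)\geq c\,w^{*n}(N\ell e_1)\geq c\,g(\ell/2)^n(\ell/2)^{d(n-1)}b_1^{*n}(2Ne_1)\geq c\,g(\ell/2)^n\ell^{d(n-1)},$$
and \eqref{eq:shell} follows.

\smallskip\noindent\emph{Step 4: $\eta_*\leq\Lambda$.}
Let $t$ be a large integer. Choose an integer $m=O(\log t)$ such that $2^m\geq N$ and the last term of \eqref{eq:trunc}, with $2^m$ in place of $N$, is at most $1$. Put $\ell_j=2^{-j}r$, and take $r$ so large that $\ell_m\geq\ell_*$. We call the intervals $(\ell_{j+1},\ell_j]$, $0\leq j<m$, shells. Let
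$$\Pi=\sum_{k\leq nm}\frac{t^k}{k!}\nu_1^{*k},\qquad\text{so that}\qquad\|\Pi\|\leq(Ct)^{nm}.$$
We split $P_tw(x)=\ex\,w(x-X_t)$ according to the sizes of the jumps during $[0,t]$. We use the following consequence of $k!\geq i!\,(k-i)!$. If a process has law $\mu$ at time $t$ and $\sigma$ is a finite part of its L\'evy measure, then its law restricted to the event of at least $i$ jumps from $\sigma$ is dominated by $t^i\sigma^{*i}*\mu$.

\begin{itemize}
\item[(a)] Some jump is larger than $r$. This contributes at most $t\,\nu_r*p_t*w(x)\leq Ct\|\nu_r\|_\infty\leq Ctw(x)$.
\item[(b)] No jump is larger than $r$, and $j$ is the smallest index whose shell contains at least $n$ jumps. Then at most $nm$ jumps are larger than $\ell_j$, and these jumps are independent of $Y^{\ell_j}$. By \eqref{eq:shell} and \eqref{eq:cap}, each $j$ contributes at most
$$t^n\,\Pi*q_t^{\ell_j}*\sigma_{\ell_j}^{*n}*w(x)\leq Ct^ne^{\gamma t}\|\Pi\|\,w(x).$$
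\item[(c)] No jump is larger than $r$, and every shell contains fewer than $n$ jumps. By \eqref{eq:trunc}, this contributes at most
$$q_t^{\ell_m}*\Pi*w(x)\leq\|\Pi\|\,q_t^{\ell_m}*w(x)\leq\|\Pi\|\big(e^{\gamma t}+1+o(1)\big)w(x).$$
\end{itemize}
Altogether $\limsup_{|x|\to\infty}P_tw(x)/w(x)\leq\exp(\gamma t+O(\log^2t))$. By Lemma \ref{lem:basic}(2), $\eta_*\leq\gamma'$ for every $\gamma'>\gamma$. Since $\gamma>\Lambda$ was arbitrary, the proof is complete.
\end{proof}

\section{Spatial decay of eigenfunctions}

\subsection{The necessary and sufficient condition}
In the next theorem only (B) is assumed of the process.

\begin{theorem}[\textbf{Exact threshold}]\label{thm:main}
Let $V$ be a potential and let $\varphi$ be an eigenfunction of $H$ with eigenvalue $\lambda$.
\begin{enumerate}
\item If $\liminf_{|x|\to\infty}V(x)-\lambda>\eta_*$, then $|\varphi(x)|\leq C\|\varphi\|_\infty\nu(x)$ for $|x|\geq1$. For decaying $V$ this applies whenever $\lambda<-\eta_*$.
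\item Let $V$ be decaying, $\lambda<0$ and $\varphi\geq0$. Then $\varphi\geq c\nu$ outside a ball, and
$$\limsup_{|x|\to\infty}\frac{\varphi(x)}{\nu(x)}<\infty\quad\Longleftrightarrow\quad|\lambda|>\eta_*.$$
\item Every negative number is the ground state eigenvalue of $H$ for some bounded, compactly supported $V\leq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a closed ball $F=\overline B(0,R)$ let $\tau$ be the first entrance time into $F$, and put $e_\eta(x)=\ex^xe^{-\eta\tau}$ for $\eta>0$. By the strong Markov property, $G^\eta w(x)\geq e_\eta(x)\inf_FG^\eta w$. So Lemma \ref{lem:basic}(1) gives
\begin{equation}\label{eq:hit}
e_\eta\leq C(\eta,R)\,w,\qquad\eta>\eta_*.
\end{equation}

(1) Choose $\eta>\eta_*$ and $R$ such that $V-\lambda\geq\eta$ outside $F$. Stopping the martingale of Lemma \ref{lem:bdd} at $\tau\wedge t$ gives $|\varphi(x)|\leq\|\varphi\|_\infty\ex^xe^{-\eta(\tau\wedge t)}$. Let $t\to\infty$ and apply \eqref{eq:hit}.

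(2) Put $\eta=|\lambda|$. The lower bound is proved as in \cite[Th.~3.1]{KL}. Choose $R_0$ such that $|V|\leq1$ outside $B(0,R_0)$ and $f=\varphi\1_{B(0,R_0)}$ has positive integral. Let $|x|>R_0+2$, and let $\zeta$ be the exit time from $B(x,1)$. Optional stopping, \eqref{eq:IW} and (B) give
\begin{equation}\label{eq:low}
\varphi(x)\geq\ex^x\big[e^{-(\eta+1)\zeta}\varphi(X_\zeta);\zeta<\infty\big]\geq c\int_{|z-x|>2}\varphi(z)w(x-z)\,dz.
\end{equation}
Restricting to $z\in B(0,R_0)$ shows that $\varphi(x)\geq cw(x)$.

In view of (1), it remains to assume $\varphi\leq Cw$ and to prove $\eta>\eta_*$. We now have $\varphi\asymp w$ on $\{|x|>R_0+2\}$. Inserting this into \eqref{eq:low} bounds the part of $w*w(x)$ over $\{|z|>R_0+2,\ |z-x|>2\}$ by $Cw(x)$. The rest is at most $Cw(x)$ by \eqref{eq:loc}, and $w*w\leq Cw$ is trivial for bounded $x$. Thus $\nu$ is jump-paring and $\eta_*<\infty$.

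The strict inequality comes from the jumps that land directly in $B(0,R_0)$. For $|y|>R_0+2$ we have $\nu*f(y)\geq cw(y)$. So there is $\varepsilon\in(0,\eta)$ such that
$$\nu*f(y)\geq4\varepsilon\varphi(y),\qquad|y|>R_0+2.$$
Having fixed $\varepsilon$, choose $R\geq R_0+2$ such that $|V|\leq\varepsilon$ outside $F$. Put $a=\eta+\varepsilon$ and $b=\eta-\varepsilon>0$. For $\beta>0$ let $U^\beta u(x)=\ex^x\int_0^\tau e^{-\beta t}u(X_t)dt$. For $x\notin F$, optional stopping and \eqref{eq:IW} give
$$\varphi(x)\geq\ex^x\big[e^{-a\tau}f(X_\tau);\tau<\infty\big]=U^a(\nu*f)(x)\geq4\varepsilon\,U^a\varphi(x).$$
Since $U^b=\sum_{n\geq0}(2\varepsilon)^n(U^a)^{n+1}$ on non-negative functions, we obtain $U^b\varphi\leq\varphi/(2\varepsilon)$ outside $F$. Hence $U^bw\leq Cw$ there.

Take $\beta>\eta_*\vee b$. The Markov property gives $e_b=e_\beta+(\beta-b)U^be_\beta$, so $e_b\leq Cw$ outside $F$ by \eqref{eq:hit}. Therefore
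$$G^bw\leq U^bw+b^{-1}\|w\|_\infty\,e_b\leq Cw$$
outside $F$. On $F$ this bound is trivial. By Lemma \ref{lem:basic}(1), $\eta_*\leq b<\eta$.

(3) Let $\eta>0$ and $\varphi=G^\eta\1_{B(0,1)}$. This function is continuous and lies in the $L^2$-domain of $L$, with $(\eta-L)\varphi=\1_{B(0,1)}$. It is strictly positive by \eqref{eq:split}, since $\nu_1*\nu_1>0$ everywhere. Hence $V=-\1_{B(0,1)}/\varphi$ is bounded and $H\varphi=-\eta\varphi$. The Schur test with the positive function $\varphi$ shows that $T_t$ has norm at most $e^{\eta t}$ on $L^2$. So $\varphi$ is a ground state.
\end{proof}

Part (1) also covers confining potentials, and so it contains \cite[Th.~4.2 and 4.4]{KL}, apart from the dependence of the constants.

\begin{corollary}[\textbf{Arbitrary negative eigenvalues}]\label{cor:all}
The following are equivalent.
\begin{itemize}
\item[(a)] For every decaying potential, every eigenfunction with a negative eigenvalue is $O(\nu)$ at infinity.
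\item[(b)] $\eta_*=0$.
\item[(c)] $\nu$ is jump-paring, $\log\nu(x)/|x|\to0$ as $|x|\to\infty$, and $\rho=0$.
\end{itemize}
They hold for every jump-paring density whose profile lies between two powers as in Theorem \ref{thm:power}.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives (a)$\Leftrightarrow$(b). Lemmas \ref{lem:basic} and \ref{lem:exp} and Theorem \ref{thm:bounds} give (b)$\Leftrightarrow$(c).
\end{proof}

\begin{remark}[\textbf{Resolvents}]
By the proof of Theorem \ref{thm:main}(3), $G^\eta\1_{B(0,1)}=O(\nu)$ at infinity if and only if $\eta>\eta_*$. Suppose also that the densities satisfy $p_1\leq Cw$ on $\R^d$, and $p_t(x)\leq Cw(x)$ for $t\leq1\leq|x|$. Then $p_t\leq CP_{t-1}w$ for $t\geq1$, and so the resolvent kernel itself is $O(\nu)$ if and only if $\eta>\eta_*$.
\end{remark}

\subsection{Specific cases}

\begin{example}[\textbf{Exponential intensities}]
Let $g(r)=e^{-\kappa r}r^{-\delta}$ with $\kappa>0$ and $\delta\geq0$. If $\delta\leq(d+1)/2$, then $\nu$ is not jump-paring \cite[Sect.~4.4]{KL}, and $\eta_*=\infty$. If $\delta>(d+1)/2$, then $J_2=0$ \cite[Sect.~2]{KSS}. So $\varphi_0\asymp\nu$ at infinity if and only if
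$$|\lambda_0|>\max_{|\xi|=\kappa}\omega(\xi),$$
for any Gaussian part and any small jumps allowed by (B). For $H_0=(-\Delta+m^{2/\alpha})^{\alpha/2}-m$ the condition reads $|\lambda_0|>m$. Comparability fails at $|\lambda_0|=m$ for every decaying potential.
\end{example}

\begin{example}[\textbf{No radial profile}]
Let $w(x)=e^{-\mathcal N(x)}(1+|x|)^{-\delta}$, where $\mathcal N$ is a norm and $\delta>d$. The triangle inequality gives $w*w\leq Cw$ and $\nu_s*\nu_s\leq Cs^{d-\delta}w$. Hence $\eta_*$ is the maximum of $\omega$ over the unit ball of the dual norm.
\end{example}

\begin{example}[\textbf{The condition $K(s)\to0$ is not necessary}]\label{ex:cliff}
Let $z_k=2^{k^2}$, $k\geq1$. Put $g(r)=r^{-d-1}$ for $r<z_1$, and
$$g(r)=r^{-d-1}\wedge z_k^{-d-1}\Big(\frac1{1+r-z_k}\vee\frac1k\Big),\qquad z_k\leq r<z_{k+1}.$$
Then $\nu(x)=g(|x|)$ has profile $g$, and $r^{-d-2}\leq g(r)\leq r^{-d-1}$ for $r\geq1$.

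To see that $\nu$ is jump-paring, use $w*w(x)\leq2\int_{|x-y|\geq|x|/2}w(x-y)w(y)dy$. This is at most $C|x|^{-d-1}$, which suffices when the first term of the minimum is active. Otherwise write $|x|=z_k+t$. For $|y|\leq t/2$ we have $w(x-y)\leq2w(x)$. The other $y$ contribute at most $Cz_k^{-d-1}/(1+t)\leq Cw(x)$. So $\eta_*=0$ by Theorem \ref{thm:power}.

On the other hand, take $k=z_j/4$ with $j$ large, and $x=(z_k+k)e_1$. Integration over $y\in B(3ke_1,k)$ gives $\nu_s*\nu_s(x)\geq cz_k^{-d-1}/k\geq cw(x)$ for $s\leq k$. Thus $J_2>0$.
\end{example}

\subsection{Phase transition for sub-exponential intensities}
Finally we show that $\rho=0$ does not follow from the other two conditions in Corollary \ref{cor:all}(c).

\begin{theorem}\label{thm:counter}
Let $\varepsilon>0$, and let $f:[0,\infty)\to(0,\infty)$ be continuous with $\log f(r)/r\to0$. There are bounded completely monotone functions
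$$g_1(r)\leq f(r)\qquad\text{and}\qquad g_2(r)\geq(1+r)^{-d-\varepsilon}$$
with the following property. For $i=1,2$, the density $\nu(x)=g_i(|x|)+|x|^{-d-1}\1_{\{|x|<1\}}$ satisfies {\rm(B)}, is jump-paring, and has $\log\nu(x)/|x|\to0$, while $\eta_*\geq1$. Consequently, for decaying potentials, no ground state with eigenvalue in $[-1,0)$ is $O(\nu)$ at infinity.
\end{theorem}

\begin{proof}
\emph{Step 1: building blocks.} For $\ell\geq1$ let
$$W_\ell(x)=c_\ell\,e^{-|x|}(1+|x|/\ell)^{-d-1},\qquad\text{normalized by}\quad\int e^{y_1}W_\ell(y)\,dy=1.$$
Since $\int e^{y_1-|y|}dy=\infty$, we have $c_\ell\to0$ as $\ell\to\infty$. If $x=|x|\theta$ and $|x-y|\geq|x|/2$, then $W_\ell(x-y)\leq2^{d+1}W_\ell(x)e^{\theta\cdot y}$. From this, and from a bound on the logarithmic derivative,
\begin{equation}\label{eq:block}
W_\ell*W_\ell\leq2^{d+2}W_\ell,\qquad W_\ell(x-y)\leq e^{(d+2)|y|}W_\ell(x).
\end{equation}

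Let $k\geq1$ and suppose that
\begin{equation}\label{eq:c}
c_\ell\,(1+|B(0,1)|)\leq2^{-k}.
\end{equation}
Then $\overline W_\ell=W_\ell\1_{\{|y|>1\}}$ satisfies $(\int e^{y_1}\overline W_\ell)^n\geq(1-2^{-k})^n\geq1/2$ for $n\leq k$. As $T\to\infty$, we have $W_\ell(Te_1-y)/W_\ell(Te_1)\to e^{y_1}$. By Fatou's lemma there is $T(\ell,k)\geq1$ such that
\begin{equation}\label{eq:fatou}
\overline W_\ell^{\,*n}*W_\ell(Te_1)\geq\tfrac14W_\ell(Te_1),\qquad n\leq k,\quad T\geq T(\ell,k).
\end{equation}

\smallskip\noindent\emph{Step 2: choice of scales.} For $k\geq1$ we choose $\ell_k$ satisfying \eqref{eq:c}, a number $0<a_k\leq a_{k-1}/(2d+4)$, where $a_0=1$, and $T_k\geq T(\ell_k,k)$. We put
$$w_k(x)=a_k^dW_{\ell_k}(a_kx),\qquad x_k=T_ke_1/a_k.$$
Let $w_0=0$ if $i=1$, and $w_0(x)=(1+|x|)^{-d-\varepsilon}$ if $i=2$. The choices are made inductively so that
\begin{equation}\label{eq:ind}
\|w_k\|_\infty\leq2^{-k}w_j(x_j)\quad(1\leq j<k),\qquad\sum_{0\leq j<k}w_j(x_k)\leq w_k(x_k).
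\end{equation}

For $i=1$, first fix $a_k$. Then take $\ell_k$ so large that \eqref{eq:c}, the first condition in \eqref{eq:ind}, and $w_k(x)\leq2^{-k}f(|x|)$ all hold. This is possible because $\inf_re^{a_kr}f(r)>0$. Then take $T_k$ large. The second condition follows because $a_k<a_j$ for $j<k$.

For $i=2$, first fix $\ell_k$ and $T_k$, and then take $a_k$ small. As $a_k\to0$, we have $\|w_k\|_\infty\to0$, and $w_k(x_k)$ is a fixed multiple of $a_k^d$. The terms $w_j(x_k)$ with $j<k$ are $O(a_k^{d+\varepsilon})$. So \eqref{eq:ind} can be achieved.

Define $g_i(|x|)=w(x)=\sum_{k\geq0}w_k(x)$. This function is bounded and integrable, it is completely monotone in $|x|$, and it obeys the stated bound. The logarithmic derivatives of the terms are uniformly bounded, so (B) holds. Since $w\geq w_k$ and $a_k\to0$, we have $\log w(x)/|x|\to0$.

\smallskip\noindent\emph{Step 3: the jump-paring property.} By \eqref{eq:block}, $w_k*w_k\leq2^{d+2}w_k$ for $k\geq1$. For $1\leq j<k$,
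$$w_j*w_k\leq w_k\int w_j(y)e^{(d+2)a_k|y|}dy\leq c_{\ell_j}w_k\int e^{-|y|/2}dy\leq C2^{-j}w_k.$$
If $i=2$, we also have $w_0*w_0\leq Cw_0$, and
$$w_0*w_k(x)=\int w_0(y)w_k(x-y)\,dy\leq Cw_k(x)+C2^{-k}w_0(x).$$
Indeed, the region $|y|\leq1/a_k$ contributes at most $Cw_k(x)$ by \eqref{eq:block}. The region $|y|\geq|x|/2$ contributes at most $C|w_k|w_0(x)\leq C2^{-k}w_0(x)$. The region $1/a_k<|y|<|x|/2$ contributes at most
$$Ca_k^\varepsilon\,c_{\ell_k}a_k^de^{-a_k|x|/2}\leq C2^{-k}w_0(x).$$
Summing all these bounds gives $w*w\leq Cw$.

\smallskip\noindent\emph{Step 4: the threshold.} By \eqref{eq:ind}, $w(x_k)\leq3w_k(x_k)$. Given $s\geq1$ and $n$, take $k\geq n$ with $1/a_k\geq s$. Then $\nu_s\geq w_k\1_{\{|y|>1/a_k\}}$. Rescaling \eqref{eq:fatou} gives
$$\nu_s^{*n}*w(x_k)\geq\tfrac14w_k(x_k)\geq\tfrac1{12}w(x_k).$$
So $\|\nu_s^{*n}\|\geq1/12$ for all $s$ and $n$, and $\rho\geq1$ by Lemma \ref{lem:rho}. Theorems \ref{thm:bounds} and \ref{thm:main} finish the proof.
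\end{proof}

\begin{remark}
With $A=0$ these processes are isotropic unimodal and satisfy (A1)--(A3) of \cite{KL}. For $g_1$ with $f(r)=e^{-\sqrt r}$ we have $\psi(\xi)\asymp|\xi|\wedge|\xi|^2$, so the scaling hypothesis of \cite{KSS} holds as well. Hence the condition $K(s)\to0$ in \cite[Th.~1.1 and Cor.~2.1]{KSS} cannot be weakened to the jump-paring property. The exact replacement for the eigenfunction bound is $\rho=0$.
\end{remark}

\end{document}
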